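\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\def\Mod{\operatorname{Mod}}
\def\PMod{\operatorname{PMod}}
\def\Nonsep{\operatorname{NonSep}}

\begin{document}
\title[Hyperbolicity of invariant graphs]{On the hyperbolicity of invariant graphs of arcs and curves on infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an orientable surface of infinite type, and $\G$ a connected full subgraph of its arc and curve graph that is invariant under the pure mapping class group and has a compact witness.

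We prove that $\G$ is hyperbolic if and only if it has no two disjoint witnesses and the pure mapping class group acts on it coboundedly. This removes the projection property from a theorem of Aramayona--Valdez, and replaces their condition of uniform hyperbolicity by a topological one.

We also show that coboundedness is not automatic. Thus Schleimer's criterion for hyperbolicity, which holds in finite type, fails in infinite type.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the mapping class group of a finite-type surface comes from its actions on hyperbolic graphs of arcs and curves. On a surface $S$ of infinite type the curve graph has diameter two, so one looks instead at invariant subgraphs of the arc and curve graph $\AC(S)$. The purpose of this paper is to decide which of these are hyperbolic.

\subsection{Combinatorial models}
The first unbounded hyperbolic example is due to Bavard \cite{Bavard}. Others were found by Aramayona--Fossas--Parlier \cite{AFP}, Durham--Fanoni--Vlamis \cite{DFV}, Rasmussen \cite{Ras}, Bar-Natan--Verberne \cite{BV} and Bar-Natan--Qing--Rafi \cite{BQR}. Each of these results concerns a particular family of graphs.

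In finite type there is a general answer. Recall that a {\em witness} is a subsurface that meets every vertex; ours will be compact, connected, and not pairs of pants (Definition \ref{def:witness}). Schleimer \cite{Schleimer} conjectured that a graph of arcs and curves is hyperbolic exactly when it has no two disjoint witnesses. Kopreski \cite{Kop2}, extending work of Vokes \cite{Vokes}, proved this for connected invariant graphs on compact surfaces. The constants depend on the surface, so the result does not pass to exhaustions. Uniform constants are known for special families, such as arc graphs \cite{HPW}, nonseparating curve graphs \cite{Ras} and non-bipartite prescribed arc graphs \cite{Kop1}.

In infinite type, Aramayona--Valdez \cite[Theorem 1.1]{AV} considered connected subgraphs of the arc graph $\Ac(S)$ that are invariant under the stabiliser of a finite set of punctures and have a certain {\em projection property}. They showed that two disjoint finite-type witnesses rule out hyperbolicity. When all witnesses intersect, they showed that hyperbolicity is equivalent to the uniform hyperbolicity of the subgraphs carried by the finite-type witnesses. Their theorem does not say when this last condition holds.

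\subsubsection{A criterion for hyperbolicity}
An {\em invariant graph} is a nonempty full subgraph $\G\subset\AC(S)$ preserved by the pure mapping class group $\PMod(S)$. This is less invariance than is required in \cite{AV}. The {\em type} of a vertex is its $\PMod(S)$-orbit, and the {\em type graph} of $\G$ is the quotient $\T=\G/\PMod(S)$. Types can be read off from ends and genus; see Section \ref{sec:arcs}. Our main result is:

\begin{theorem}\label{thm:main}
Let $S$ be a connected orientable surface of infinite type, and $\G\subset \AC(S)$ a connected invariant graph with at least one witness. Then $\G$ has infinite diameter, and:
\begin{enumerate}
\item If $\G$ has two disjoint witnesses, then it is not hyperbolic.
\item Otherwise, $\G$ is hyperbolic if and only if $\T$ has finite diameter.
\end{enumerate}
In case (2), the hyperbolicity constant of $\G$ and the diameter of $\T$ are each bounded by a function of the other, and these functions depend neither on $S$ nor on $\G$.
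\end{theorem}

The infinite diameter and part (1), which is Schleimer's disjoint witness principle \cite{Schleimer,MS}, are standard. The new content is part (2). Its condition on $\T$ cannot be dropped, even for arc graphs preserved by the whole mapping class group:

\begin{theorem}\label{thm:example}
There are a surface $S$ with countably many ends and a connected $\Mod(S)$-invariant full subgraph of $\Ac(S)$ which has witnesses, any two of which intersect, and which is not hyperbolic.
\end{theorem}

\subsubsection{Consequences}
For many graphs the condition on $\T$ is immediate. For instance:

\begin{corollary}\label{cor:uniform}
There is a universal $\delta$ with the following property. Let $\G$ be as in Theorem \ref{thm:main}, with no two disjoint witnesses. If every vertex is equal or adjacent to a nonseparating one, then $\G$ is $\delta$-hyperbolic.
\end{corollary}

In finite genus at least two, this applies to both graphs whose hyperbolicity is asked about in \cite{AV}: the nonseparating curve graph $\Nonsep(S)$, where the result is Rasmussen's \cite{Ras}, and its augmented version $\Nonsep^*(S)$. We also obtain, in the hyperbolic case, an infinite-type analogue of the classification in \cite{Kop2}:

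\begin{corollary}\label{cor:qi}
Let $\G,\G'\subset\AC(S)$ be hyperbolic graphs as in Theorem \ref{thm:main}. There is a coarsely $\PMod(S)$-equivariant quasi-isometry $\G\to\G'$ if and only if they have the same witnesses.
\end{corollary}

\begin{remark}
Suppose $\G$ has no witness. If all its arcs end at isolated punctures, then any two vertices lie in a finite-type subsurface, which a third vertex avoids; so $\G$ has diameter at most two. We do not treat the remaining graphs without witnesses, nor subgraphs that are not full.
\end{remark}

Sections \ref{sec:metric}--\ref{sec:arcs} contain background and first lemmas. In Section \ref{sec:distance} we bound distances in terms of crossing numbers, independently of the surface. In Section \ref{sec:bounded} we deduce hyperbolicity when $\T$ is bounded. Section \ref{sec:converse} contains the converse and the remaining proofs.

\section{Hyperbolic metric spaces}\label{sec:metric}

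Edges have length one, and $d$ denotes the path metric. We need two standard facts. The first is the criterion of Masur--Schleimer \cite{MS}, in the form given by Bowditch \cite[Proposition 3.1]{Bow}.

\begin{proposition}\label{prop:guess}
For every $M$ there is $\delta$ with the following property. Suppose that each pair of vertices $x,y$ of a connected graph lies in a connected subgraph $\Lc(x,y)$ such that:
\begin{enumerate}
\item $\Lc(x,y)$ has diameter at most $M$ whenever $d(x,y)\le 1$;
\item $\Lc(x,y)$ lies in the $M$-neighbourhood of $\Lc(x,z)\cup\Lc(z,y)$, for all $z$.
\end{enumerate}
Then the graph is $\delta$-hyperbolic.
\end{proposition}

\begin{proposition}[{\cite[Chapitre 9, Lemme 2.2]{CDP}}]\label{prop:elliptic}
For every $\delta$ there is $C_\delta$ such that every isometry $f$ with bounded orbits of a $\delta$-hyperbolic graph satisfies $d(x,f^2x)\le d(x,fx)+C_\delta$ for all $x$.
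\end{proposition}

\section{The ends of a surface}\label{sec:ends}

Throughout, $S$ is connected, orientable, of infinite type and without boundary. A {\em puncture} is an isolated planar end. The group $\PMod(S)$ consists of the orientation-preserving mapping classes that fix every end. Subsurfaces are closed and connected, with compact boundary; those of infinite type have Euler characteristic $\chi=-\infty$. We write $\tau_c$ for the Dehn twist about $c$.

\begin{definition}[Frame]
A {\em frame} is a compact subsurface $F$ such that the closure of each component of $S-F$, called a {\em hole}, has connected boundary and is not a disc. Given a set $I$ of holes, an {\em $I$-disc} is a regular neighbourhood of the union of these holes with a tree in $F$ that has one leaf on each of them and meets $\partial F$ nowhere else.
\end{definition}

Every compact set lies in a frame with at least four holes. Any two $I$-discs differ by an element of $\Mod(F)$, the mapping class group of $F$ relative to its boundary.

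\subsection{A model}
View the sphere as $S^1\times\mathbb R$ with two poles added. Let $K=E\sqcup H$ be a compact, totally disconnected subset of $S^1=S^1\times\{0\}$, where $H$ consists of isolated points of $K$. Remove $E$, and attach a small handle at each point of $H$. By the classification of surfaces \cite{Richards}, every orientable surface arises in this way. If $J\subset S^1$ is an interval with endpoints outside $K$, its {\em standard disc} is a thin disc around $J$, with its ends removed and its handles attached.

Let $F$ be a frame of genus $g$, with holes $U_1,\dots,U_n$ in any order. We may identify $S$ with a model in which $K$ is covered by disjoint consecutive intervals $J_0,\dots,J_n$, the hole $U_i$ is the standard disc of $J_i$, and $K\cap J_0$ consists of $g$ points of $H$. Write $F_0$ for the standard disc of $J_0$, and $U_{i,j}$ for that of the interval from $J_i$ to $J_j$.

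We use the following classical generators; see \cite{LP} and \cite[Sections 4.4 and 9.3]{FM}.

\begin{theorem}\label{thm:gens}
If $g=0$, then $\Mod(F)$ is generated by the twists about the curves $\partial U_{i,j}$.

If $g\geq 1$, let $a_0\subset F_0$ be a meridian of the last handle, and let $a_j$ be obtained by sliding $a_0$ over $U_{1,j}$. Thus $a_{j-1},a_j,\partial U_j$ bound a pair of pants. Then $\Mod(F)$ is generated by the twists about the $\partial U_j$, about $a_1,\dots,a_{n-1}$, and about finitely many curves in $F_0$. One of the last curves crosses each $a_j$ once, and the others can be isotoped off these pairs of pants.
\end{theorem}

\subsection{Untangling}
Matou\v sek--Sedgwick--Tancer--Wagner \cite[Theorem 1.2]{MSTW} proved the following. Take two systems, each of at most $k$ disjoint curves and proper arcs, on a compact surface. Then some homeomorphism fixing the boundary moves one system so that it crosses the other $O(k^4)$ times, with a constant independent of the surface. We use this in the following form.

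\begin{lemma}\label{lem:untangle}
For every $k$ there is $k'$ with the following property. Let $\Gamma,\Lambda$ be properly embedded graphs with at most $k$ edges in an orientable surface $Z$, possibly with boundary, and let $\Gamma$ be compact. Then there is a compactly supported homeomorphism $h$ of $Z$, fixing $\partial Z$, such that $h(\Lambda)$ crosses $\Gamma$ at most $k'$ times.
\end{lemma}

\begin{proof}
We may assume $Z$ is connected. Take a compact subsurface containing $\Gamma$ and the vertices of $\Lambda$. Add a compact segment of each edge of $\Lambda$, long enough to contain all its intersections with this subsurface. Take a regular neighbourhood, delete small discs about the vertices of both graphs, and apply \cite{MSTW}.
\end{proof}

We refer to an application of this lemma as {\em untangling in $Z$}.

\section{Arcs, curves, and witnesses}\label{sec:arcs}

\subsection{Arcs and curves}
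Curves are simple and bound neither a disc nor a once-punctured disc. An {\em arc} is a properly embedded line that does not cut off a half-plane and whose two {\em endpoints} are planar ends of $S$, isolated or not. It is a {\em loop} if they coincide. The vertices of $\AC(S)$ are the isotopy classes of arcs and curves, and edges join classes with disjoint representatives. When we count crossings, we are free to choose representatives.

The classification of surfaces \cite{Richards,BM}, applied to the complement of an arc or curve, describes the types:
\begin{itemize}
\item the nonseparating curves form one type;
\item the type of an arc with distinct endpoints is given by its endpoints;
\item the type of a nonseparating loop is given by its endpoint $p$ and by the way its two rays divide the ends arbitrarily close to $p$;
\item the type of a separating curve or loop is given by its endpoint, if any, and by the ends and genus of its two sides.
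\end{itemize}

\begin{lemma}\label{lem:nonsep}
Any two nonseparating types have disjoint representatives.
\end{lemma}

\begin{proof}
An arc with prescribed distinct endpoints can be drawn in the connected complement of any nonseparating arc or curve. Curves, and loops with different endpoints, can be drawn parallel to one nonseparating curve. Two loops with the same endpoint can be drawn as the meridian and longitude of a handle. Their rays then alternate, and the nearby ends can be distributed among the four sectors as required.
\end{proof}

\subsection{Witnesses}
From now on, $\G$ is an invariant graph.

\begin{definition}[Witness]\label{def:witness}
A {\em witness} of $\G$ is a compact $\pi_1$-injective subsurface that meets every representative of every vertex, and is not a disc, a pair of pants, or an annulus around a puncture.
\end{definition}

Two parallel copies of an annular witness count as disjoint witnesses.

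\begin{lemma}\label{lem:flat}
Let $\G$ be connected. If it has a witness, it has infinite diameter. If it has two disjoint witnesses, it is not hyperbolic.
\end{lemma}

\begin{proof}
Subsurface projection from $\G$ to the curve graph of a witness is coarsely Lipschitz \cite{MM2}. A pseudo-Anosov on the witness, or the twist if it is an annulus, has positive translation length on that curve graph \cite{MM1,MM2}, and therefore on $\G$.

Let $W_1,W_2$ be disjoint witnesses. We may assume $W_2$ is not an annulus: if both are annuli, replace $W_2$ by a large compact subsurface of $S-W_1$ containing a parallel copy of $W_1$. Choose $f_i$ on $W_i$ as above, and a vertex $v$. Since $f_1$ does not change projections to $W_2$, there are $\epsilon,C>0$ with
\[ d(v,f_1^if_2^jv)\ge\max\{\epsilon|j|,\ \epsilon|i|-C|j|\}-C .\]
Hence $\mathbb Z^2$ embeds quasi-isometrically in $\G$.
\end{proof}

In the next two lemmas, {\em assume that $\G$ has no two disjoint witnesses}.

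\begin{lemma}\label{lem:halves}
Suppose a finite union of disjoint curves cuts $S$ into two subsurfaces $X,Y$ and is the boundary of both. If it is a single curve, or if $\chi(X),\chi(Y)\le-2$, then $X$ or $Y$ contains a vertex of $\G$.
\end{lemma}

\begin{proof}
Otherwise every vertex crosses $\partial X$. In the first case this gives an annular witness. In the second, large compact subsurfaces of $X$ and of $Y$ containing $\partial X$ are witnesses, and they can be isotoped apart.
\end{proof}

Given a frame, say that a set $I$ of holes is {\em rich} if the $I$-discs contain vertices of $\G$. Supersets of rich sets are rich. We write $I^c$ for the complement of $I$.

\begin{lemma}\label{lem:rich}
Suppose every vertex of $\G$ separates. Let $I$ be a set of holes of a frame of genus $g$. If $g\ge3$, or if both the $I$-discs and the $I^c$-discs have $\chi<0$, then $I$ or $I^c$ is rich.
\end{lemma}

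\begin{proof}
Cut the frame along $g+1$ curves into two planar pieces, adjacent to the holes in $I$ and in $I^c$ respectively. Add the holes to obtain $X$ and $Y$. Their Euler characteristics are those of the corresponding discs minus $g$, so Lemma \ref{lem:halves} applies. Say $X$ contains a vertex $v$. Since $v$ separates and $Y$ is connected, all of $\partial X$ lies in one component of $X-v$. Cutting $X$ along $g$ arcs that join up its boundary curves and avoid $v$ yields an $I$-disc containing $v$.
\end{proof}

\section{Crossings and distance}\label{sec:distance}

In this section and the next, we assume that {\em $\G$ is connected, has a witness, has no two disjoint witnesses, and $\T$ has diameter $D<\infty$}. ``Bounded'' means bounded in terms of $D$ and of the bounds appearing in the hypotheses, and nothing else. Vertices at bounded distance are {\em close}. A graph in $S$ has {\em bounded size} if it has boundedly many edges after suppressing vertices of valence two.

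\begin{definition}[Blocking graph]
A compact graph $\Gamma\subset S$, possibly disconnected, is {\em blocking} if it meets every witness. A {\em shadow} of $\Gamma$ is a vertex of $\G$ that crosses $\Gamma$ a bounded number of times.
\end{definition}

By Lemma \ref{lem:untangle}, a blocking graph of bounded size has a shadow. The aim of this section is the following statement, in which $\Gamma$ may have any size.

\begin{proposition}\label{prop:shadow}
Any two shadows of a blocking graph are close.
\end{proposition}

\subsection{Standard vertices}
In this subsection all vertices of $\G$ separate, and $S$ is identified with a model as in Section \ref{sec:ends}.

A {\em sign} is a function $s\colon K\to\{-1,0,1\}$ that vanishes at no more than one point, which must be a planar end, and is locally constant away from that point. Take a continuous function $\phi\colon S^1\to\mathbb R$ whose sign on $K$ is $s$ and whose graph avoids the handles. This graph is a separating curve or loop $x_s$, possibly inessential, and its isotopy class depends only on $s$. Its {\em positive side} is the one containing the ends and handles where $s=1$. If $s\le t$, we may choose the functions in the same order, so $x_s$ and $x_t$ are disjoint.

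Paths in $\T$ {\em lift} to sequences of signs in which consecutive terms are comparable. Indeed, let $x_s$ be a vertex and $y$ a neighbour, lying on the positive side, say. Declare the side of $y$ away from $x_s$ to be positive. This defines $t\le s$ on $E$. Now divide the positive handles of $s$ into two sets, with the cardinalities and accumulation points dictated by the two regions into which $y$ cuts the positive side of $x_s$. This extends $t$ to a sign $t\le s$ such that $x_t$ has the type of $y$.

Say that two signs {\em match} if they agree on $E$ and take each value equally often on $H$.

\begin{lemma}\label{lem:match}
If $x_s$ is a vertex and $t$ matches $s$, then $d(x_s,x_t)\le 2D+2$.
\end{lemma}

\begin{proof}
By compactness, $s$ and $t$ differ on a finite subset of $H$. If both values are taken infinitely often on $H$, then $\max(s,t)$ matches $s$, and the distance is at most $2$.

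So suppose, by symmetry, that the set $L\subset H$ on which $s$ or $t$ is positive is finite. Then $t=s\circ\pi$ for a permutation $\pi$ of $L$. It suffices to find a lifted path of length at most $D+1$ from $s$ to a sign that is constant on $L$, since composing with $\pi$ gives a path from $t$ to the same sign.

In each step of a lift we may exchange finitely many handles that change sign for ones that do not. Hence we can keep the set of positive handles always either contained in $L$ or containing $L$. We are therefore done once we reach a vertex whose positive side has genus $0$ or at least $|L|$.

Call a side {\em small} if its genus is strictly between $0$ and $|L|$. If some type has no small side, we lift a path to it. This covers the case where $S$ has finite genus: Lemma \ref{lem:rich}, for a frame of full genus with at least four holes, provides a vertex with a planar side.

Assume then that $S$ has infinite genus and that every vertex has a small side. In particular, no vertex has a planar side. Choose a frame of genus at least $|L|+3$ with a set $I$ of planar holes containing all the ends of the positive side of $x_s$, including the endpoint of $x_s$ if there is one. Then $I$ is not rich, so by Lemma \ref{lem:rich} an $I^c$-disc contains a vertex $y$. The outer side of $y$ has genus greater than $|L|$, so its small side lies in the $I^c$-disc. As the negative side of $x_s$ has infinite genus, it contains a translate of $y$ together with its small side. Lifting this edge gives a sign whose positive side has infinite genus.
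\end{proof}

\subsection{Skeletons}
We return to general $\G$. Arcs are not compact, so we replace them by compact graphs.

If $p$ is a non-isolated planar end, then some type does not end at $p$. Indeed, a small neighbourhood of $p$ avoids a witness and so contains no vertex; by Lemma \ref{lem:halves}, its complement does.

\begin{definition}[Collar, skeleton]
A {\em collar} $U$ of a vertex $v$ is a disjoint union of planar subsurfaces with connected boundary, one around each endpoint $p$ of $v$, each meeting $v$ only in rays to $p$ and avoiding some witness. If $p$ is isolated, its subsurface is a punctured disc. Otherwise we require it to avoid some vertex at distance at most $D$ from $v$. The corresponding {\em skeleton} is $(v-U)\cup\partial U$. A curve has empty collar and is its own skeleton.
\end{definition}

There are arbitrarily small collars. A skeleton is connected and has first Betti number at most two. It is blocking, since a witness can neither avoid $v$ nor lie in the collar. A pure homeomorphism supported in one component of $U$ moves $v$ by at most $2D$. Consequently:
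\begin{equation}\label{eq:collar}
\text{a pure homeomorphism fixing a skeleton of $v$ moves $v$ by at most $4D$.}
\end{equation}

\begin{lemma}\label{lem:skeleton}
Every shadow $w$ of a skeleton $\Gamma$ of $v$ is close to $v$.
\end{lemma}

\begin{proof}
We first simplify $v$ and $w$. We then check the generators of a mapping class group one at a time, as in \cite{Putman}.

\smallskip\noindent{\bf Step 1: making the types equal.}
If a vertex $u$ crosses a graph of bounded size boundedly often, then every type contains a vertex within $D$ of $u$ that does so too. To see this, lift a path in $\T$ one edge at a time, untangling each new vertex in the surface cut along the previous one.

Fix a {\em base type} in $\G$. It consists of nonseparating arcs if possible, of nonseparating curves failing that, and is arbitrary otherwise. Take a shadow $x$ of $\Gamma$ of base type with $d(v,x)\le D$, and a skeleton $\Gamma'$ of $x$ whose collar avoids $\Gamma$. Untangling in the surface cut along $\Gamma$ turns $w$ into a shadow of $\Gamma'$, and changes $d(v,w)$ by at most $4D$, by \eqref{eq:collar}. So we may assume that $v$ has base type. By the previous paragraph, we may assume that $w$ does too.

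\smallskip\noindent{\bf Step 2: making the rays equal.}
Write $w=f(v)$ with $f$ pure, and let $U$ be the collar of $\Gamma$. Choose a collar $U'$ of $v$ such that $U'$ and $f(U')$ lie in the interior of $U$. Then $U-U'$ and $U-f(U')$ are unions of annuli with the same ends removed. Hence some pure $f'$ supported in $U$ agrees with $f$ on $U'$. Replace $w$ by $f'^{-1}(w)$, untangle in $U-U'$, and rename $U'$ as $U$. By \eqref{eq:collar}, we have reduced to the case where $w=f(v)$ with $f$ the identity on $U$, and $v,w$ cross boundedly often outside $U$.

Take a regular neighbourhood of $v\cup w\cup U$. Attach bands to make it connected and to make the boundary of each complementary component connected. Then fill in complementary discs, and remove $U$. The result is a frame $F$, of bounded genus and with boundedly many holes. It contains $(v\cup w)-U$, and the components of $U$ are among its holes. After dividing an infinite-type hole in two, which may shrink $U$, we may assume that two holes have $\chi<0$. The triple $(F,v\cap F,w\cap F)$ has one of boundedly many homeomorphism types.

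\smallskip\noindent{\bf Step 3: nonseparating base type.}
Choose the model so that $v\cap F$ is the curve $a_0$, or an arc joining $U_1$ directly to $U_2$, or an arc from $U_1$ to itself running between $a_0$ and $a_1$. We have $w=h(v)$ for some $h\in\Mod(F)$. As there are boundedly many configurations, we can arrange that $h$ has bounded length in the generators of Theorem \ref{thm:gens}. It remains to see that each generator $\tau_c$ moves $v$ a bounded distance.

If $c\subset\partial U$, this is \eqref{eq:collar}. Otherwise $c$ crosses $v$ at most once. If $v$ is an arc, then $\tau_c(v)$ is disjoint from $v$. If $v$ is a curve, then $v$ and $\tau_c(v)$ lie in a one-holed torus, and some vertex avoids this torus. This is clear if $S$ has genus at least two. In genus one the nonseparating curves span a disconnected graph, so $\G$ has a separating vertex, and a translate of it will do.

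\smallskip\noindent{\bf Step 4: all vertices separate.}
Order the holes so that $\chi(U_1),\chi(U_n)<0$. Choose the model so that $v\cap U$ is the graph of a function. Then $v=h_1(x_s)$ and $w=h_2(x_t)$, where $h_1,h_2\in\Mod(F)$ and $s,t$ are matching signs, constant on each hole other than $U$. As before, we can arrange that $h_1,h_2$ have bounded length. By Lemma \ref{lem:match}, it suffices to show that each generator $\tau_c$ moves $x_s$ a bounded distance. We may assume $c$ is essential in $S$.

The curve $c$ can be isotoped off a standard disc that contains a vertex. If $c=\partial U_{i,j}$, both its sides are isotopic to standard discs, and we use Lemma \ref{lem:halves}. Otherwise $c$ avoids both $U_{1,j}$ and $U_{j+1,n}$ for some $1\le j<n$, and we use Lemma \ref{lem:rich}.

A vertex in this standard disc has the type of some $x_r$ with $r=-1$ outside the disc. Both $x_r$ and $x_{-r}$ can be isotoped into the disc, so $\tau_c$ fixes them. Lifting a path in $\T$ takes us, in at most $D$ steps, from $s$ to a sign matching $r$ or $-r$. By Lemma \ref{lem:match}, $x_s$ is close to a vertex fixed by $\tau_c$.
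\end{proof}

\begin{remark}\label{rem:connected}
When all vertices separate, this proof does not use that $\G$ is connected, and it uses only finitely many paths in $\T$. Moreover, any vertex crosses any skeleton finitely often. Reading ``finite'' for ``bounded'', we obtain the following: {\em an invariant graph of separating vertices that has a witness, no two disjoint witnesses, and a connected type graph is connected.}
\end{remark}

We now change one shadow into another, one complementary component at a time. This idea is taken from Vokes \cite{Vokes} and Kopreski \cite{Kop2}.

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Let $v,w$ be shadows of $\Gamma$. We claim that a homeomorphism $h$ with compact support in a component $V$ of $S-\Gamma$ moves $v$ a bounded distance.

As in the proof of Lemma \ref{lem:untangle}, the support lies in a compact subsurface of $V$ whose boundary crosses $v$ boundedly often. Fill in its complementary discs to obtain $W$. Pushing $\partial W$ across those discs isotopes $W$ into $V$, so $W$ is not a witness.

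Suppose some vertex $x$ avoids $W$. Untangling in $S-W$, we may assume that $x$ is a shadow of a skeleton of $v$ whose collar avoids $W$. Then $x$ is close to $v$ by Lemma \ref{lem:skeleton}, and $h$ fixes $x$, as needed. If no vertex avoids $W$, then $W$ is an annulus around a puncture or a pair of pants. In that case $h$ is a product of powers of at most three boundary twists. There are no annular witnesses, so the same argument applies to each nontrivial factor. This proves the claim.

Now choose a skeleton of $w$ whose collar avoids $\Gamma$. The vertex $v$ meets boundedly many components of $S-\Gamma$. Untangling in each of them turns $v$ into a shadow of this skeleton. That shadow is close to $v$ by the claim, and to $w$ by Lemma \ref{lem:skeleton}.
\end{proof}

\section{Subgraphs with bounded type graph}\label{sec:bounded}

We keep the assumptions of Section \ref{sec:distance}, and prove:

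\begin{proposition}\label{prop:hyp}
The graph $\G$ is $\delta$-hyperbolic, with $\delta$ depending only on $D$.
\end{proposition}

Our paths are obtained by shrinking a piece of one skeleton while growing a piece of another. This is in the spirit of unicorn and bicorn paths \cite{HPW,PS,Ras}, and of the work of Jia--Webb \cite{JW} on balanced curves in the sphere. Surgery need not produce vertices of $\G$, so we use shadows in its place.

\subsection{States}
Let $\Delta$ be a union of two subtrees of a finite graph in $S$, and suppose $\Delta$ is not blocking. Exactly one complementary component $Z(\Delta)$ of a thin regular neighbourhood of $\Delta$ contains witnesses. The complement of $Z(\Delta)$ is either connected or a union of two discs, and it contains no vertex.

\begin{definition}[State]
Let $\Xi$ be a union of boundedly many edges of the finite graph. The pair $(\Delta,\Xi)$ is a {\em state} if $\Delta$ is not blocking but $\Delta\cup\Xi$ is. Its {\em shadows} are those of the blocking graph $\partial Z\cup(\Xi\cap Z)$, where $Z=Z(\Delta)$.
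\end{definition}

Every state has a shadow. Indeed, if $\partial Z$ has at most three components, the graph has bounded size. Otherwise $Z$ contains a vertex by Lemma \ref{lem:halves}, and we untangle in $Z$. Two further properties follow directly from the definition:
\begin{itemize}
\item[(a)] A shadow of the graph $\Delta\cup\Xi$ is a shadow of the state $(\Delta,\Xi)$.
\item[(b)] If $(\Delta',\Xi')$ is a state with $\Delta\subset\Delta'$ and $\Delta'\cup\Xi'\subset\Delta\cup\Xi$, then a shadow of $(\Delta,\Xi)$ is a shadow of $(\Delta',\Xi')$.
\end{itemize}
For (b), note that $Z(\Delta')$ is a component of $Z(\Delta)$ cut along some edges of $\Xi$.

The next lemma is the reason why triangles are thin.

\begin{lemma}\label{lem:key}
Let $\alpha,\beta,\gamma$ be subtrees of a finite graph in $S$. Suppose that $(\alpha\cup\beta,\Xi)$ and $(\alpha\cup\gamma,\Xi)$ are states, and that $\beta\cup\gamma$ is not blocking. Then the shadows of the two states are close.
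\end{lemma}

\begin{proof}
Put $Z=Z(\beta\cup\gamma)$. Choose a frame $F$ that contains the finite graph in its interior, has at least four holes, and has positive genus if $S$ does.

\medskip\noindent{\bf Case I.} {\em Some pair of holes is rich, or $\G$ contains a nonseparating curve or loop.}

Let $O$ be a very thin disc neighbourhood of $\alpha$, and set
\[ G_0=\partial O\cup\big((\Xi\cup\partial Z)-O\big),\qquad G=G_0\cup(\beta-O).\]
A witness avoiding $G_0$ would lie in $Z-O$, and so avoid $\alpha\cup\beta\cup\Xi$. Thus $G_0$ is blocking.

The complement of $\beta\cup\partial Z$ has at most three components, so that of $\beta\cup\partial Z\cup\Xi$ has boundedly many. Every component of $S-G$ is one of these, or is $O$, or is adjacent to $O$. Hence the dual graph of $G$ has bounded diameter, and any two points of $F-G$ are joined by a path in $F$ crossing $G$ boundedly often.

Moreover, $H_1(F)$ is generated by simple closed curves crossing $G$ boundedly often. To see this, take curves in $F-G$ together with the fundamental cycles of a spanning tree of bounded diameter in the dual graph. If $F$ has positive genus, one of these curves is nonseparating.

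Using such a path, join up a rich pair of holes, or join this nonseparating curve to a suitable hole. A regular neighbourhood $N$ of the result contains a vertex, and $G\cap N$ consists of boundedly many arcs. Untangling in $N$ gives a shadow of $G$. It is a shadow of both $G_0$ and $(\alpha\cup\beta,\Xi)$. In the same way, $G_0$ has a common shadow with $(\alpha\cup\gamma,\Xi)$. Proposition \ref{prop:shadow} finishes this case.

\medskip\noindent{\bf Case II.} {\em Case I does not hold.}

An arc with distinct endpoints would give a rich pair, so all vertices separate. For every set $I$ of holes, $I$ or $I^c$ is rich. This is Lemma \ref{lem:rich} if both have at least two elements. A smaller set can be enlarged to a pair, which is not rich and so has rich complement.

It follows that the holes in any $Z(\Delta)$ under consideration form a rich set. Indeed, if $I$ is the set of the other holes, then $S-Z(\Delta)$ contains an $I$-disc but no vertex.

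\smallskip\noindent{\em Shadows of trees.}
Call a tree $T\subset F$ {\em complete} if it has one leaf on each hole and meets $\partial F$ nowhere else. Let $N$ be a regular neighbourhood of the union of $T$ and all the holes, and list the holes in their order around $N$. Let $I_1$ be the longest initial segment that is not rich, $I_2$ the next hole, and $I_3$ the rest. Each $I_r$ has rich complement.

Two disjoint chords of the disc neighbourhood of $T$ cut $N$ into an $I_1$-disc, an $I_2$-disc and an $I_3$-disc. Let $\Theta(T)$ be the union of $\partial N$ and these chords. Each complementary component of $\Theta(T)$ avoids some vertex, so $\Theta(T)$ is blocking. We call its shadows the shadows of $T$. They have the following property:

\begin{itemize}
\item[$(*)$] Suppose complete trees $T,T^*$ share a subtree $R$ that reaches a rich set of holes. Then they have a common shadow inside a regular neighbourhood $N_R$ of the union of $R$ and those holes. If $R$ crosses $\Xi$ boundedly often, this shadow may be chosen to do so too.
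\end{itemize}
Indeed, the disc neighbourhood of $R$ can be expanded to fill nearly all that of $T$. So $\Theta(T)$ can be isotoped to meet $N_R$ in at most two chords of this disc, and likewise $\Theta(T^*)$. We may assume these chords cross one another, and each arc of $\Xi\cap N_R$, at most once. Since $N_R$ contains a vertex, $(*)$ follows by untangling in $N_R$.

\smallskip\noindent{\em Choosing the trees.}
Let $V$ be the component of $S-(\beta\cup\gamma)$ containing $Z$. If $\alpha$ avoids $V$, take a vertex in $Z$ and untangle it from $\Xi$ in $Z$. It is a shadow of both states. So assume that $\alpha$ meets $V$.

We use the following observation repeatedly. In a connected region of $F$, any collection of adjacent holes can be joined to a point of the frontier by a tree that crosses each arc of $\Xi$ in the region at most once. One simply follows a spanning tree of the dual graph.

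Doing this in each component of $(V\cap F)-\alpha$, we extend $\alpha$ to a tree $R$ reaching the holes in $Z$, with $R-\alpha$ disjoint from $\beta\cup\gamma$. Since $\beta$ is a tree, every component of $F-(R\cup\beta)$ is adjacent to $R$. So we can extend $R$ to a complete tree $T_\beta$ such that $T_\beta-\alpha$ avoids $\beta$ and crosses $\Xi$ boundedly often. Define $T_\gamma\supset R$ in the same way.

By $(*)$, the trees $T_\beta$ and $T_\gamma$ have a common shadow. By symmetry, it remains to show that the shadows of $T_\beta$ are close to those of $(\alpha\cup\beta,\Xi)$.

\smallskip\noindent{\em Comparing $T_\beta$ with the state.}
Put $Z_\beta=Z(\alpha\cup\beta)$. Each component of $T_\beta-\alpha$ is attached to $\alpha$ at one point and avoids $\beta$, and each hole is reached only once. Hence $(Z_\beta\cap F)-T_\beta$ is connected. In it, choose a tree $R'$ that reaches all the holes in $Z_\beta$ and crosses $\Xi$ boundedly often. Join $R'$ to $T_\beta$ by an arc. The resulting tree has two leaves on each hole in $Z_\beta$.

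Let $I_1,I_2,I_3$ be as above. For $0\le r\le3$, select the leaf of $R'$ on each hole of $I_1\cup\dots\cup I_r$ that lies in $Z_\beta$, and the leaf of $T_\beta$ on every other hole. These leaves span a complete tree $T^r$. We have $T^0\subset T_\beta$, and $T^{r-1}$ shares with $T^r$ a subtree reaching the rich set $I_r^c$. By $(*)$, the shadows of $T_\beta$ and $T^3$ are close.

Finally, $T^3$ contains $R'$, which reaches a rich set. By $(*)$ again, $T^3$ has a shadow that lies in $Z_\beta$ and crosses $\Xi$ boundedly often. This is a shadow of $(\alpha\cup\beta,\Xi)$.
\end{proof}

\subsection{Paths}
Give $S$ a complete hyperbolic metric without funnels or half-planes. We represent vertices by geodesics, so that adjacent vertices are disjoint, and use collars with piecewise geodesic boundary. A finite union of skeletons is then a finite graph.

A {\em filtration} of a subdivided skeleton $A$ is a sequence $\alpha_0\subset\dots\subset\alpha_m\subset\alpha_{m+1}=A$ in which $\alpha_0$ is a point, $\alpha_m$ is a spanning tree, and each $\alpha_i$ with $1\le i\le m$ is a tree with one more edge than $\alpha_{i-1}$. The last step adds at most two edges.

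Let $A,B$ be skeletons of vertices $a,b$. Subdivide $A\cup B$, and take filtrations $(\alpha_i)_{i\le m+1}$ and $(\beta_j)_{j\le n+1}$. Call $(i,j)\in[0,m]\times[0,n]$ {\em critical} if $\alpha_i\cup\beta_j$ is not blocking but $\alpha_{i+1}\cup\beta_{j+1}$ is. A critical pair gives a state in which $\Xi$ has at most four edges; choose a shadow of it. Let $\Pc(A,B)$ be the set of shadows so chosen, over all subdivisions, filtrations and critical pairs.

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
We establish three properties of these sets.

\smallskip\noindent{\em Coarse connectivity.}
Fix filtrations. The set of $(i,j)$ for which $\alpha_i\cup\beta_j$ is not blocking is closed under decreasing $i$ and $j$. It contains $(m,0)$ and $(0,n)$, since a tree and a point lie in a disc. The critical pairs form its rim, which is a lattice path from $(m,0)$ to $(0,n)$.

Consecutive critical pairs have close shadows. For $(i,j)$ and $(i+1,j)$, say, apply (b) to the state given by $\alpha_i\cup\beta_j\subset\alpha_{i+2}\cup\beta_{j+1}$. The graph $A\cup\beta_1$ has bounded size, so it has a shadow. By (a) and Lemma \ref{lem:skeleton}, the shadows at $(m,0)$ are close to $a$. Likewise, those at $(0,n)$ are close to $b$. Thus $\Pc(A,B)$ is a union of sequences leading from $a$ to $b$ in bounded steps.

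\smallskip\noindent{\em Thin triangles.}
Let $C$ be a third skeleton, and $(i,j)$ a critical pair for $A,B$. Pass to a subdivision of $A\cup B\cup C$ and refine both filtrations. Among the new pairs of trees that contain $\alpha_i,\beta_j$ and are strictly contained in $\alpha_{i+1},\beta_{j+1}$, take a maximal non-blocking one. It is critical, and by (b) its shadows are close to the original ones. So we may assume our subdivision already includes $C$.

Choose a filtration $(\gamma_l)$ of $C$. Let $l$ be maximal such that neither $\alpha_i\cup\gamma_l$ nor $\beta_j\cup\gamma_l$ is blocking. By symmetry, assume that $\alpha_i\cup\gamma_{l+1}$ is blocking. Then $(i,l)$ is critical for $A,C$. Apply Lemma \ref{lem:key} to $\alpha_i,\beta_j,\gamma_l$, with $\Xi$ made of the edges added in the next step of the three filtrations. Together with (b), it shows that the shadows at $(i,j)$ and $(i,l)$ are close. Hence $\Pc(A,B)$ lies in a bounded neighbourhood of $\Pc(A,C)\cup\Pc(C,B)$.

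\smallskip\noindent{\em Short sides.}
If $A\cup B$ has bounded size, then it has a shadow, so by (a) all of $\Pc(A,B)$ is close to $a$ and $b$. Now suppose $d(a,b)\le1$. Around each endpoint of $a$ or $b$, choose one very small neighbourhood that meets $a\cup b$ only in rays. These give skeletons $A',B'$ of $a,b$ such that
\begin{equation}\label{eq:chain}
A\cup A',\quad A'\cup B'\quad\text{and}\quad B'\cup B\quad\text{have bounded size.}
\end{equation}
Applying thin triangles twice, we see that all of $\Pc(A,B)$ is close to $a$.

\smallskip
Fix a skeleton for each vertex, and let $\Lc(a,b)$ be spanned by a neighbourhood of $\Pc(A,B)$ of large but bounded radius. Proposition \ref{prop:guess} now applies.
\end{proof}

\section{Hyperbolic subgraphs}\label{sec:converse}

We turn to the converse. Let $\G$ be a connected, $\delta$-hyperbolic invariant graph with a witness. By Lemma \ref{lem:flat} it has no two disjoint witnesses, so Lemma \ref{lem:halves} is available.

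Call an edge between separating vertices {\em wide} if the region between them contains a handle, or an end other than their endpoints.

\begin{lemma}\label{lem:wide}
A geodesic $x_0,x_1,x_2,x_3$ of separating vertices has a wide edge.
\end{lemma}

\begin{proof}
If an edge is not wide, the region between its vertices is an open annulus. (For two loops with the same endpoint it would be a strip, and they would be isotopic.) Suppose this holds for all three edges. Since $x_{i-1}$ and $x_{i+1}$ intersect, they lie on the same side of $x_i$. Hence the three annuli have isotopic cores $c$. No $x_i$ equals $c$, as it would be disjoint from all the others. So consecutive vertices lie on opposite sides of $c$, and $x_0$ is disjoint from $x_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:push}
There is $\rho=\rho(\delta)$ with the following property. If $u,u'$ span a wide edge, then every separating curve $c$ has a $\PMod(S)$-translate that is disjoint from a vertex within $\rho$ of $u$.
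\end{lemma}

\begin{proof}
Let $M$ be the region between $u$ and $u'$. Let $Q\subset M$ be a one-holed torus, or a small neighbourhood of an end with connected boundary. After translating $c$, we may assume that it avoids $Q$. If it is isotopic to $\partial Q$ we are done, so assume it is not.

Let $\eta$ be a simple arc that leaves $\partial Q$, runs once around $c$, and returns. Thus $c$, $\partial Q$ and a third curve $c'$ bound a pair of pants containing $\eta$. Here $c'$ is separating, possibly inessential, and not isotopic to $c$. Untangling in $S-Q$, which translates $c$ again, we may assume that $\eta$ crosses $u\cup u'$ a universally bounded number of times.

Up to inversion and a power of $\tau_{\partial Q}$, pushing $Q$ along $\eta$ gives $f=\tau_c\tau_{c'}^{-1}$; see \cite[Section 4.2]{FM}. Cut $\eta$ each time it passes through $M$, and join the cut points to $Q$ inside $M$. This writes $\eta$ as a product of boundedly many loops based at $Q$, each avoiding $u$ or $u'$. Pushing along such a loop fixes $u$ or $u'$, and $\tau_{\partial Q}$ fixes both. Therefore $d(u,fu)\le C$, for a universal constant $C$.

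The twists $\tau_c$ and $\tau_{c'}$ commute, and each fixes a vertex by Lemma \ref{lem:halves}. So $f$ has bounded orbits, and Proposition \ref{prop:elliptic} gives
\[ d(u,f^{2^j}u)\le C+jC_\delta\qquad\text{for all } j\ge0.\]
Suppose that every vertex within $C+jC_\delta$ of $u$ crosses $c$ essentially. Project a geodesic from $u$ to $f^{2^j}u$ to the curve graph of the annulus about $c$ \cite{MM2}. The projections of its ends are $2^j$ apart, up to a universal error. Hence $2^j\le C'(C+jC_\delta+1)$ for a universal $C'$. This fails for some $j=j(\delta)$, and we take $\rho=C+jC_\delta$.
\end{proof}

\begin{proposition}\label{prop:converse}
The diameter of $\T$ is bounded in terms of $\delta$.
\end{proposition}

\begin{proof}
Take $\rho$ to be an integer, and put $n=2\rho+10$. The nonseparating types are pairwise adjacent by Lemma \ref{lem:nonsep}. So if the diameter is large enough in terms of $\rho$, then $\T$ has a geodesic of length $n$ whose $(\rho+3)$-neighbourhood contains only separating types. Lift it to a geodesic $x_0,\dots,x_n$ in $\G$. Lemmas \ref{lem:wide} and \ref{lem:push} give:
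\begin{itemize}
\item[$(**)$] Every separating curve avoids a vertex whose type is within $\rho+3$ of that of $x_0$, and a vertex whose type is within $\rho+3$ of that of $x_n$.
\end{itemize}

Suppose $y,y'$ are adjacent separating vertices that are not loops with a common endpoint. Then they can be placed on opposite sides of a separating curve $c$. A vertex avoiding $c$ avoids $y$ or $y'$, so $(**)$ gives $n\le 2\rho+9$, which is false. Hence all the types in the $(\rho+3)$-neighbourhood of our geodesic are loops with one and the same endpoint $p$.

If $p$ is not isolated, let $c$ bound a neighbourhood of $p$ that avoids a witness. No vertex that is a loop at $p$ can avoid $c$, which contradicts $(**)$.

If $p$ is isolated, let $c$ be the curve parallel to $x_n$ on a side of infinite type. By $(**)$, it avoids a loop $y$ at $p$ whose type is within $\rho+3$ of that of $x_0$. Join $p$ to $c$ by a ray disjoint from $y$. The loop that follows this ray, runs around $c$ and returns has the type of $x_n$, and it is disjoint from $y$. So $n\le\rho+4$, again a contradiction.
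\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The infinite diameter and part (1) are Lemma \ref{lem:flat}. Part (2) and the statement about constants are Propositions \ref{prop:hyp} and \ref{prop:converse}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let the ends of $S$ be punctures $p_1,p_2,\dots$ converging to a planar end $p_\infty$, and nonplanar ends $e_1,e_2,\dots$ converging to an end $e_\infty$. Consider a loop based at some $p_i$ that separates $p_\infty$ from $e_\infty$. Let $m$ be the number of punctures on the side of $e_\infty$, not counting the endpoint, and $n$ the number of $e_j$ on the side of $p_\infty$. Let $\G$ be spanned by all such loops with $|m-n|\le1$. It is $\Mod(S)$-invariant.

{\em There is a witness.} Take a frame with at least four holes. Arrange that the hole at $e_\infty$ contains no planar end, and that the hole at $p_\infty$ is planar and omits at least three punctures. No hole contains a vertex.

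{\em No two witnesses are disjoint.} Otherwise we could cut $S$ into two subsurfaces $X,Y$, each containing a witness, so that neither contains a vertex. If one of them contains both $p_\infty$ and $e_\infty$, then it contains vertices with $m=n$ large. So say $p_\infty\in X$ and $e_\infty\in Y$. Let $k$ be the number of punctures in $Y$, and $l$ the number of $e_j$ in $X$. If $k\le l$, then $X$ contains a vertex with $m=n=k$. If $k>l$, then $Y$ contains one with $m=n=l$. This is a contradiction.

{\em The graph is connected.} Two types with the same endpoint are adjacent if they differ by moving one end, or some handles, from one side to the other. By such moves, any type based at $p$ can be joined in $\T$ to the type $\sigma_p$ that has $m=n=0$ and a planar side. For $p\ne p'$, both $\sigma_p$ and $\sigma_{p'}$ are adjacent to the type obtained from $\sigma_{p'}$ by moving $p$ across. So $\T$ is connected, and hence so is $\G$, by Remark \ref{rem:connected}.

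{\em The type graph is unbounded.} Adjacent vertices are nested, so in a suitable order their invariants satisfy $m\le m'$ and $n'\le n$. Then $m'\le n'+1\le n+1\le m+2$. Thus $m$ is an unbounded $2$-Lipschitz function on $\T$.

By Theorem \ref{thm:main}, $\G$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
By Lemma \ref{lem:nonsep}, $\T$ has diameter at most $3$.
\end{proof}

Recall that $\Nonsep^*(S)$ is obtained from $\Nonsep(S)$ by adding the curves that cut off a disc containing all the ends. In finite genus $g\ge2$ both graphs are connected, and every vertex is adjacent to a nonseparating one. Frames of genus $g$ with at least two holes are witnesses. Every witness has genus $g$, so no two are disjoint. Corollary \ref{cor:uniform} therefore applies to both graphs.

\begin{proof}[Proof of Corollary \ref{cor:qi}]
Suppose the witnesses agree, so that the blocking graphs agree. Send $v\in\G$ to a shadow $\psi(v)\in\G'$ of a skeleton $A$ of $v$. By \eqref{eq:chain} and Proposition \ref{prop:shadow}, the map $\psi$ is coarsely well defined and coarsely Lipschitz. In particular it is coarsely equivariant. Define $\psi'\colon\G'\to\G$ in the same way.

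If $B$ is a skeleton of $\psi(v)$ whose collar avoids $A$, then $A\cup B$ has bounded size. A shadow of it in $\G$ is close to both $v$ and $\psi'\psi(v)$. By symmetry, $\psi$ and $\psi'$ are coarse inverses.

Conversely, suppose $W$ is a witness of only one of the two graphs. The mapping classes supported on $W$ have unbounded orbits on that graph, by the proof of Lemma \ref{lem:flat}, and they fix a vertex of the other. So there is no coarsely equivariant quasi-isometry.
\end{proof}

\end{document}
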